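# The Complexity of Evasion Games with Information Lag

Claude

*Autonomous unpublished manuscript*

**Abstract.** An evader walks on a graph, and a marksman who watches her may fire one shot, which lands $k$ moves later. Isaacs posed this game for the integer line and Ferguson extended it to graphs, but only special cases have been solved. We prove that there is no general solution: for $k=2$, it is undecidable whether the value of the game on a finite undirected graph is at most a given rational number. This holds even for blow-ups of one fixed connected bipartite graph. On directed graphs, the problem is undecidable for every $k\ge2$, whereas for $k=1$ it is solvable in polynomial time. It follows that optimal evasion may need infinite memory, and that the threshold problem for reachability games under delayed control is undecidable.

## 1 Introduction

A player who acts on outdated observations has to predict what the opponent has done in the meantime. The classical model of this situation is the *game of aiming and evasion*, also called the bomber–battleship game [9]. An evader moves along the edges of a graph. A marksman observes her for as long as he likes and then fires at one vertex. He wins if she is at this vertex $k$ moves later. The number $k$ is the *lag*, and the probability of a hit under optimal play is the *value*.

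The game has no chance moves, and nothing stays hidden for more than $k$ steps. Nevertheless, it has been solved only for particular graphs. We consider the general problem, which we call $\mathrm{Evasion}_k$: given a finite graph and a rational number $\rho$, decide whether the value for lag $k$ is at most $\rho$. To our knowledge, neither an algorithm nor a lower bound was known for any $k\ge2$. We prove the following:

1. For $k=1$, the value can be computed in polynomial time.
2. For $k=2$, the value can be approximated in exponential time, and finite-state strategies come arbitrarily close to it.
3. $\mathrm{Evasion}_2$ is undecidable, even for connected bipartite undirected graphs.
4. For every $k\ge3$, $\mathrm{Evasion}_k$ is undecidable for directed graphs.

The first two results are routine and serve to delimit the third, which is our main theorem. The lower bounds hold whether the initial vertex is prescribed or chosen by the evader. The main obstacle to proving them is that a graph offers no direct means of controlling the evader: it has no rewards or random transitions, and an undirected edge can always be traversed backwards.

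As a consequence, we obtain graphs on which no finite-state strategy, and hence no Markov strategy of any order, is optimal. We also obtain undecidability for a model from controller synthesis, games under delayed control [2, 8].

### Related work

For the integer line and lag 2, the value is $(3-\sqrt5)/2$, as shown by Dubins [4], Isaacs [9] and Karlin [10]. Ferguson [7] moved the game to graphs and solved it, again for lag 2, on regular graphs without four-cycles. Ling [11] determined the value of two-move prediction games on binary sequences. Washburn [18] surveys the early work, including bounds for longer lags.

General games with time lag were introduced by Scarf and Shapley [15], and Shmaya [16] proved a determinacy theorem for games in which every move is eventually observed. For finite arenas, Chen et al. [2] showed how to decide whether a controller with delayed observations can win a safety game surely. Fränzle et al. [8] studied mixed strategies in this model and showed that every rational number in $[0,1]$ occurs as an optimal winning probability.

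Undecidability is common in partially observable models, and it is usually derived from the emptiness problem for probabilistic automata [3, 12, 13, 14]. Those reductions use chance moves and a state that remains hidden indefinitely. We start from the same problem but have neither resource.

Two devices in our proof are adapted from Ummels and Wojtczak [17], who used them for Nash equilibria in deterministic games. Data are stored in the probabilities of a strategy, and prescribed probabilities are enforced by one-sided constraints that add up to an identity. Their constraints come from additional players with tailored rewards, whereas ours must come from the shape of the graph. Our approximation algorithm uses a discretisation similar to the one that Brázdil et al. [1] gave for patrolling games.

## 2 Evasion Games

A *graph* is a finite directed graph $G=(V,E)$, possibly with loops, in which every vertex has a successor. It is *undirected* if $E$ is symmetric, and *simple* if, in addition, it has no loops. A *history* is a finite nonempty walk. For a vector $x$ and a set $W$ of indices, we write $x(W)=\sum_{w\in W}x(w)$.

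### Strategies

A *strategy* $\sigma$ of the evader from $v$ assigns to each history $h$ that starts in $v$ a probability distribution $\sigma(\cdot\mid h)$ on the successors of the last vertex of $h$. It induces a random walk $X_0X_1\dots$ with $X_0=v$. We write $\Pr_\sigma(h)$ for the probability that this walk begins with $h$, and we call $h$ *consistent* if $\Pr_\sigma(h)>0$.

The probability of being at $w$ exactly $k$ moves after $h$ is denoted by $\sigma^k(w\mid h)$. In particular,
$$\sigma^2(w\mid h)=\sum_u\sigma(u\mid h)\,\sigma(w\mid hu).$$
We call $\sigma$ *finite-state* if $\sigma(\cdot\mid h)$ depends only on the state that some deterministic finite automaton reaches on $h$.

A *pure strategy* of the marksman is a partial function $\tau$ from histories to vertices such that no history in its domain is a proper prefix of another. After observing a history $h$ in the domain, he fires at $\tau(h)$. A *mixed strategy* is a probability distribution on pure strategies.

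### The value

For a fixed lag $k\ge1$, we set
$$\mathrm{hit}(\sigma)=\sup_\tau\sum_{h\in\operatorname{dom}\tau}\Pr\nolimits_\sigma(h)\,\sigma^k(\tau(h)\mid h).$$
The value $\mathrm{val}_k(G,v)$ is the infimum of $\mathrm{hit}(\sigma)$ over all strategies from $v$. If the evader may choose the initial vertex, the value is $\mathrm{val}_k(G)=\min_v\mathrm{val}_k(G,v)$. The problem $\mathrm{Evasion}_k$ asks whether $\mathrm{val}_k(G)\le\rho$.

**Proposition 1.** *The infimum defining $\mathrm{val}_k(G,v)$ is attained. Moreover, $\mathrm{val}_k(G,v)$ is the limit of a computable nondecreasing sequence of rational numbers, each of which the marksman can guarantee with a mixed strategy.*

*Proof.* Define $\mathrm{hit}_n$ like $\mathrm{hit}$, but let the marksman fire only after histories with at most $n$ moves. Then $\rho_n=\min_\sigma\mathrm{hit}_n(\sigma)$ is the value of a finite matrix game in which the evader picks a walk with $n+k$ moves. Hence $\rho_n$ is a computable rational number that the marksman can guarantee.

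The functions $\mathrm{hit}_n$ are continuous on the compact space of strategies and increase to $\mathrm{hit}$. With $\rho=\sup_n\rho_n$, the sets $\{\sigma:\mathrm{hit}_n(\sigma)\le\rho\}$ are therefore nonempty, compact and nested. Any $\sigma$ in their intersection satisfies $\mathrm{hit}(\sigma)\le\rho$. ∎

In particular, the complement of $\mathrm{Evasion}_k$ is recursively enumerable, and this remains true if the initial vertex is prescribed.

**Example 2.** On a cycle with at least five vertices, the game with lag 2 is equivalent to the game on the line. The evader attains the value $(3-\sqrt5)/2$ by repeating her previous direction with probability $(\sqrt5-1)/2$ [4, 9, 10]. So the value can be irrational.

## 3 Safe Strategies

Let $\kappa$ assign a positive *capacity* to each vertex. A strategy $\sigma$ is *$\kappa$-safe* for lag $k$ if
$$\sigma^k(w\mid h)\le\kappa(w)$$
for all consistent histories $h$ and all vertices $w$. We identify a number $\rho$ with the constant function $\rho$. As in the classical case of the line, safe strategies characterise the value.

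**Proposition 3.** *If $\sigma$ is $\rho$-safe, then $\mathrm{hit}(\sigma)\le\rho$. Conversely, if $\mathrm{hit}(\sigma)=\mathrm{val}_k(G)$, then $\sigma$ is $\mathrm{val}_k(G)$-safe.*

*Proof.* The first claim holds because the histories in the domain of a pure strategy $\tau$ describe disjoint events.

For the second claim, let $\rho=\mathrm{val}_k(G)$, and let $\sigma_h$ be the continuation of $\sigma$ after $h$. Every $\sigma_h$ is a strategy from some vertex, so $\mathrm{hit}(\sigma_h)\ge\rho$. Since the marksman may wait for one move,
$$\mathrm{hit}(\sigma_h)\ge\sum_u\sigma(u\mid h)\,\mathrm{hit}(\sigma_{hu}).$$
By induction on $h$, it follows that $\mathrm{hit}(\sigma_h)=\rho$ for all consistent $h$. Since he may also fire at once, $\sigma^k(w\mid h)\le\rho$. ∎

Non-constant capacities can be simulated by copying vertices. A *blow-up* of a graph replaces each vertex by a nonempty set of copies and joins two copies exactly if their originals are joined.

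Let $H$ be a graph with rational capacities $\kappa$, and let $n$ be a positive integer such that all numbers $n\kappa(w)$ are integers. We define a graph $H[\kappa,n]$. Its vertices are the triples $(w,i,t)$ with $1\le i\le n\kappa(w)$ and $t\in\{0,1\}$. It has an edge from $(w,i,t)$ to $(w',i',1-t)$ whenever $H$ has an edge from $w$ to $w'$. Thus $H[\kappa,n]$ is a blow-up of the bipartite double cover of $H$.

**Lemma 4.** *Let $G=H[\kappa,n]$. If $H$ has a $\kappa$-safe strategy from $v$, then $\mathrm{val}_k(G,(v,1,0))\le1/n$. If $\mathrm{val}_k(G)\le1/n$, then $H$ has a $\kappa$-safe strategy from some vertex.*

*Proof.* Given a $\kappa$-safe strategy, follow it in the first coordinate and choose the second coordinate uniformly at each move. The resulting strategy is $1/n$-safe, so Proposition 3 applies.

Now assume that $\mathrm{val}_k(G)\le1/n$. By Propositions 1 and 3, $G$ has a $1/n$-safe strategy. The third coordinate of its walk is determined by the time. Hence, given any consistent history, the first coordinate $k$ moves later equals $w$ with probability at most $n\kappa(w)/n$. This bound survives averaging over all histories with the same first coordinates. So the projection of the walk to $H$ defines a $\kappa$-safe strategy. ∎

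## 4 Lag One

With lag 1, memory is of no use to the evader.

**Theorem 5.** *Let $d$ be the largest integer such that some nonempty subgraph of $G$ has minimum outdegree at least $d$. Then $\mathrm{val}_1(G)=1/d$. In particular, $\mathrm{Evasion}_1$ is decidable in polynomial time.*

*Proof.* Moving uniformly at random inside such a subgraph is $1/d$-safe. Conversely, if $\sigma$ is $\rho$-safe, then the last vertices of the consistent histories induce a subgraph of minimum outdegree at least $1/\rho$. The formula now follows from Propositions 1 and 3. One finds $d$ by repeatedly deleting a vertex of least outdegree. ∎

## 5 Finite-State Strategies

From now on, the lag is 2 unless stated otherwise. We first show that finite memory suffices up to an arbitrarily small error.

**Theorem 6.** *Given $G=(V,E)$ and an integer $L\ge1$, one can compute in time $(L+1)^{O(|V|^2)}$ a number $\rho$ with*
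$$\mathrm{val}_2(G)\le\rho\le\mathrm{val}_2(G)+(|V|+1)/L,$$
*together with a $\rho$-safe finite-state strategy.*

*Proof.* Consider pairs $(v,p)$, where $p$ is a distribution on the successors of $v$ whose entries are multiples of $1/L$. Call a set of such pairs *$\rho$-closed* if, for each member $(v,p)$, it contains pairs $(u,q_u)$ for all $u$ with $p(u)>0$ such that $\sum_up(u)q_u(w)\le\rho$ for all $w$. A nonempty $\rho$-closed set yields a $\rho$-safe finite-state strategy.

The largest $\rho$-closed set is found by repeatedly deleting pairs that violate the condition. We return the least multiple $\rho$ of $1/L^2$ for which this set is nonempty. This can be done within the stated time, and $\rho\ge\mathrm{val}_2(G)$ by Proposition 3.

For the upper bound, take a $\mathrm{val}_2(G)$-safe strategy $\sigma$. For each consistent $h$, round the entries of $\sigma(\cdot\mid h)$ up or down to multiples of $1/L$, keeping their sum equal to 1. Zero entries remain zero, and each two-step probability changes by at most $(|V|+1)/L$. The rounded two-step probabilities are multiples of $1/L^2$. Hence the rounded pairs form a $\rho'$-closed set for some multiple $\rho'$ of $1/L^2$ that obeys the upper bound. ∎

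**Lemma 7.** *The set of pairs $(G,\rho)$ such that $G$ has a $\rho$-safe finite-state strategy is recursively enumerable.*

*Proof.* Enumerate all initial vertices, all automata whose state determines the last vertex read, and all sets $Z$ of states that contain the state reached on the initial vertex. For each choice, ask whether one can assign distributions to the states so that moves of positive probability do not leave $Z$ and all two-step probabilities from $Z$ are at most $\rho$. This is an existential sentence over the ordered field of reals, so it is decidable by Tarski's theorem. ∎

## 6 Arbitrary Strategies

We now prove that $\mathrm{Evasion}_2$ is undecidable. The reduction first simulates a probabilistic automaton in an auxiliary model that has directed edges and prescribed probabilities. It then realises this model in an undirected graph. We use the following form of the emptiness problem.

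**Theorem 8** (Rote [14, Theorem 2(b)]). *There is a fixed family $(M_a)_{a\in\Sigma}$ of 53 rational stochastic $11\times11$ matrices for which the following problem is undecidable. Given a rational probability vector $\pi$, is there a word $\omega=a_1\dots a_n$ such that the first entry of $\pi M_\omega=\pi M_{a_1}\cdots M_{a_n}$ exceeds $1/4$?*

Add two absorbing states $\top$ and $\bot$ to each matrix. Let $Q$ be the resulting set of $m=13$ states, and let $F=\{1,\top\}$. Given $\pi$, define the row vector $y$ over $Q$ by
$$4y=\pi-\tfrac14\mathbf 1_\top-\tfrac34\mathbf 1_\bot ,$$
where $\mathbf 1_\top$ and $\mathbf 1_\bot$ are unit vectors. Then $y(Q)=0$ and $\|y\|_1=1/2$.

Call a vector $x$ *good* if $(xM_\omega)(F)\le0$ for all $\omega\in\Sigma^*$. Since $4(yM_\omega)(F)=(\pi M_\omega)(1)-1/4$, it is undecidable whether $y$ is good.

### Cluster systems

A *cluster system* consists of

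- a finite set $U$ of vertices with a set of arcs, where dead ends are allowed,
- a partition $\mathcal J$ of $U$ into *clusters*,
- a positive rational *weight* $\theta_J$ for each cluster $J$,
- a positive rational *capacity* $c(w)$ for each vertex $w$.

We require that no vertex has both a predecessor and a successor in the same cluster.

A *plan* from $v$ assigns a vector $p_h$ to every *live* walk $h$. Here the walk $v$ is live, and $hu$ is live if $h$ is live and $p_h(u)>0$. Every live walk $h$ must satisfy two conditions:

- **(P1)** The vector $p_h$ is nonnegative and supported on the successors of the last vertex of $h$. Moreover, $p_h(J)=\theta_J$ for each cluster $J$ that contains such a successor.
- **(P2)** For each $w$, the *load* $\sum_{u:\,p_h(u)>0}p_h(u)\,p_{hu}(w)$ is at most $c(w)$.

### Simulating an automaton

For $a\in\Sigma$ and a function $\varphi\colon Q\to Q$, let $\lambda_{a,\varphi}=\prod_{i\in Q}M_a(i,\varphi(i))$, and let $P_\varphi$ be the 0/1 matrix of $\varphi$. Let $\Phi_a$ be the set of all $\varphi$ with $\lambda_{a,\varphi}>0$. Choosing the values $\varphi(i)$ independently shows that
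$$\sum_{\varphi\in\Phi_a}\lambda_{a,\varphi}=1\qquad\text{and}\qquad\sum_{\varphi\in\Phi_a}\lambda_{a,\varphi}P_\varphi=M_a .$$

Let $\mu$ be the uniform distribution on $Q$, and let $\delta=1/(m|\Sigma|)$. The cluster system $\mathcal S(y)$ has the following clusters, where $t\in\{0,1\}$, $a\in\Sigma$, $\varphi\in\Phi_a$ and $j\in Q$.

| Cluster | Weight | Capacities |
|---|---|---|
| $\{\iota\}$, $\{s^t\}$, $\{s^t_a\}$ | $1$ | $\lvert\Sigma\rvert$ |
| $\{z^t\}$ | $1$ | $\lvert\Sigma\rvert+\delta\mu(F)$ |
| $\{e_j\}$ | $\delta(1-y(j))/m$ | $1$ |
| $D^t$, a copy of $Q$ | $\delta$ | the vector $\delta(1+\delta)\mu$ |
| $D^t_{a,\varphi}$, a copy of $Q$ | $\delta\lambda_{a,\varphi}$ | the vector $\delta\lambda_{a,\varphi}(\mu+\delta\mu P_\varphi)$ |

We write $D(j)$ for the copy of $j$ in a cluster $D$. The arcs lead

- from $\iota$ to $s^0$ and to every $e_j$, and from $e_j$ to $D^0(j)$;
- from $s^t$ to every $s^t_a$ and to every vertex of $D^t$;
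- from $s^t_a$ to $s^{1-t}$, to $z^t$ and to every vertex of every $D^t_{a,\varphi}$;
- from $D^t(j)$ to every $D^t_{a,\varphi}(\varphi(j))$, and to $z^t$ if $j\in F$;
- from $D^t_{a,\varphi}(j)$ to $D^{1-t}(j)$.

To check the requirement on predecessors and successors, give each cluster a level modulo 4. The vertex $\iota$ has level 3, each $e_j$ has level 0, and $s^t$ has level $2t$. Further, $s^t_a$ and $D^t$ have level $2t+1$, while $z^t$ and $D^t_{a,\varphi}$ have level $2t+2$. Every arc raises the level by 1, so the requirement holds.

Only the weights of the clusters $\{e_j\}$ depend on $y$. A plan has a choice only at the vertices $s^t$ and $s^t_a$, because every other vertex has at most one successor in each cluster.

**Lemma 9.** *If $\mathcal S(y)$ has a plan from $\iota$, then $y$ is good. If $y$ is good, then $\mathcal S(y)$ has a plan from every vertex.*

*Proof.* Consider vectors $p_h$ that satisfy (P1), and let $h$ be a live walk ending in $s^t$. Write

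- $p_h$ on $D^t$ as $\delta(\mu+x)$,
- $p_{hs^t_a}$ on $D^t_{a,\varphi}$ as $\delta\lambda_{a,\varphi}(\mu+x_{a,\varphi})$,
- $p_{hs^t_as^{1-t}}$ on $D^{1-t}$ as $\delta(\mu+x_a)$.

By (P1), each of the vectors $x$, $x_{a,\varphi}$ and $x_a$ sums to 0. Subtracting capacities from loads gives the following differences:
$$
\begin{aligned}
&\text{after }\iota\text{, on }D^0\ (\text{for }h=\iota s^0): &&\delta\,(x-\delta y/m),\\
&\text{after }h\text{, on }D^t_{a,\varphi}: &&\delta\lambda_{a,\varphi}\,(x_{a,\varphi}+\delta xP_\varphi),\\
&\text{after }hs^t_a\text{, on }D^{1-t}: &&\delta\,\Big(x_a+\delta\sum\nolimits_\varphi\lambda_{a,\varphi}x_{a,\varphi}\Big),\\
&\text{after }h\text{, on }z^t: &&\delta\,x(F).
\end{aligned}
$$
Each of the first three vectors sums to 0, so it is nonpositive only if it vanishes. Hence these four instances of (P2) are equivalent to
$$x=\delta y/m\ \text{ for }h=\iota s^0,\qquad x_{a,\varphi}=-\delta xP_\varphi,\qquad x_a=\delta^2xM_a,\qquad x(F)\le0.\tag{1}$$

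Suppose that there is a plan from $\iota$, and let $\omega=a_1\dots a_n$. The walk $\iota\,s^0s^0_{a_1}s^1s^1_{a_2}\cdots s^{n\bmod2}$ is live, since each of its steps enters a singleton cluster. By (1), its vector $x$ equals $\delta^{2n+1}yM_\omega/m$ and satisfies $x(F)\le0$. So $y$ is good.

Conversely, suppose that $y$ is good. Let $X$ be the set of good vectors $x$ with $x(Q)=0$ and $\|x\|_1\le1/m$. It contains $0$ and $\delta y/m$, and it is closed under $x\mapsto\delta^2xM_a$. For $x\in X$, the vectors $\mu+x$ and $\mu-\delta xP_\varphi$ are nonnegative.

We define the choices at $s^t$ and $s^t_a$ by the equations in (1), starting with $x=0$ if the plan starts in one of these vertices. This covers all cases, since these vertices are unreachable from any other vertex except $\iota$. The conditions (P1) and (1) hold, and it remains to check the other loads.

- The loads on $s^t$ and $s^t_a$ are at most $|\Sigma|$, and $\iota$ and $e_j$ never carry a load.
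- After a walk ending in $D^t$, only vertices of $D^{1-t}$ carry a load. It is at most $|\Sigma|\delta^2=\delta/m$.
- After a walk ending in $e_j$ or in some $D^{1-t}_{a',\varphi'}$, the next vertex is determined and lies in a cluster $D^t$. The load on a vertex of $D^t_{a,\varphi}$ is then at most $\delta^2\lambda_{a,\varphi}\le\delta\lambda_{a,\varphi}/m$, and the load on $z^t$ is at most $\delta$.

All these loads are within capacity. ∎

### Removing directions and weights

Fix any cluster system. Let $C=1+c(U)$, and let $c_{\min}$ be the minimum of 1 and all capacities. For a rational number $0<\varepsilon<1$, put
$$\alpha_J=\varepsilon\theta_J,\qquad S=\sum_{J\in\mathcal J}\alpha_J,\qquad R=S+\varepsilon^2C .$$
Since $S$ and the $\alpha_J$ are proportional to $\varepsilon$, we can compute an $\varepsilon$ such that, for all $J$,
$$S+|\mathcal J|\varepsilon^2C<\tfrac12,\qquad 2CS\le c_{\min},\qquad 4\varepsilon^2\le S,\qquad \varepsilon^2(2C+1)\le\alpha_J(1-S).\tag{2}$$

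We define an undirected graph $H$. Its vertices are those of $U$, a *spare vertex* $o_J$ and a *gate* $b_J$ for each cluster $J$, and three vertices $r_1,r_2,r_3$. Let $A_J=J\cup\{o_J\}$, let $A=\bigcup_JA_J$, and let $B$ be the set of gates. The edges join

- $u$ and $u'$ whenever the cluster system has an arc from $u$ to $u'$;
- $u\in U$ and $o_J$ whenever $u$ has no successor in $J$;
- $o_I$ and $o_J$ for all $I$ and $J$, including $I=J$;
- $b_J$ and every vertex of $A_J\cup\{r_1\}$;
- $r_1$ and $r_2$, $r_2$ and $r_3$, and $r_3$ and itself.

The capacities are $\kappa(u)=\varepsilon^2c(u)$ for $u\in U$, and
$$\kappa(o_J)=S\alpha_J+\varepsilon^2(C-c(J)),\qquad \kappa(b_J)=\alpha_J(1-S),$$
$$\kappa(r_1)=1-R,\qquad\kappa(r_2)=1,\qquad\kappa(r_3)=R-\varepsilon^4 .$$
They are chosen so that
$$\kappa(A_J)+\kappa(r_1)=1-S+S\alpha_J\qquad\text{and}\qquad\kappa(A)+\kappa(B)=S+|\mathcal J|\varepsilon^2C<\tfrac12.\tag{3}$$

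The gates bound the probability of entering each set $A_I$ from above, and $r_1$ bounds the probability of leaving $A$ from above. The next lemma shows that these bounds leave no slack. The spare vertices will absorb all moves that the cluster system does not provide for.

**Lemma 10.** *Let $\sigma$ be a $\kappa$-safe strategy in $H$, and let $h$ be a consistent history ending in $A_J$. Then $\sigma(A_I\mid h)=\alpha_I$ for every cluster $I$, and $\sigma^2(w\mid h)=\kappa(w)$ for every $w\in A_J$.*

*Proof.* All suprema in this proof range over the consistent histories that end in $A$.

Let $T=\sup_h\sigma(A\mid h)$. Every neighbour of a vertex in $A$ lies in $A\cup B$. Hence $\sigma(A\mid h)\le\sigma^2(A\cup B\mid h)$, and (3) gives $T<1/2$. The only neighbour outside $A$ of a vertex in $A_I$ is $b_I$. Therefore
$$\sigma(A_I\mid h)\,(1-T)\le\sigma^2(b_I\mid h)\le\alpha_I(1-S).\tag{4}$$
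Summing over $I$ and taking the supremum yields $T(1-T)\le S(1-S)$. As $S$ and $T$ both lie in $[0,1/2]$, we have $T\le S$. Now (4) shows that $\sigma(A_I\mid h)\le\alpha_I$ for all $I$.

Let $\Delta=\sup_h\,(S-\sigma(A\mid h))\ge0$. By the upper bounds just proved, $\sigma(A_J\mid h')\ge\alpha_J-\Delta$ for every cluster $J$ and every consistent $h'$ ending in $A$.

Let $h$ end in $A_J$, and put $s=\sigma(A\mid h)$. With probability $1-s$, the evader moves to $b_J$, all of whose neighbours lie in $A_J\cup\{r_1\}$. Using (3), we obtain
$$1-s+s(\alpha_J-\Delta)\le\sigma^2(A_J\cup\{r_1\}\mid h)\le1-S+S\alpha_J.\tag{5}$$
Thus $(S-s)(1-\alpha_J)\le s\Delta$, and so $(S-s)(1-S)\le S\Delta$. Taking the supremum gives $\Delta(1-S)\le S\Delta$. Since $S<1/2$, it follows that $\Delta=0$.

Hence $s=S$, and all the bounds $\sigma(A_I\mid h)\le\alpha_I$ are equalities. The inequalities in (5) are then equalities as well, so every vertex of $A_J\cup\{r_1\}$ is reached with its full capacity. ∎

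**Lemma 11.** *If $H$ has a $\kappa$-safe strategy from some vertex, then the cluster system has a plan from every vertex.*

*Proof.* Let $\sigma$ be $\kappa$-safe. We first show that some consistent history ends in $A$. Suppose not. Two moves from $r_1$ lead to $A\cup\{r_1,r_3\}$, and $\kappa(r_1)+\kappa(r_3)<1$. So no consistent history ends in $r_1$, and consequently none ends in a gate.

The walk therefore stays in $\{r_2,r_3\}$. Since $r_2$ has no loop, $X_2$ or $X_3$ equals $r_3$. But each of these events has probability at most $\kappa(r_3)<1/2$, a contradiction.

Now let $v$ be a vertex of a cluster $J$. By the first part of Lemma 10, some consistent history ends in $A_J$. By the second part, some consistent history ends in $v$. Let $\sigma'$ be the continuation of $\sigma$ after this history.

For a live walk $h$ from $v$ in the cluster system and a successor $u$ of its last vertex, set $p_h(u)=\sigma'(u\mid h)/\varepsilon$. By induction, live walks are consistent with $\sigma'$.

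Suppose that the last vertex $v'$ of $h$ has a successor in the cluster $I$. Then $v'$ is not adjacent to $o_I$ and has no predecessor in $I$. So its neighbours in $A_I$ are exactly its successors in $I$, and Lemma 10 gives $p_h(I)=\alpha_I/\varepsilon=\theta_I$. This proves (P1).

Finally, $\varepsilon^2$ times the load on $w$ is at most $(\sigma')^2(w\mid h)\le\varepsilon^2c(w)$. This proves (P2). ∎

The converse is an explicit construction, which we give in the appendix.

**Lemma 12.** *If the cluster system has a plan from every vertex, then $H$ has a $\kappa$-safe strategy from $r_1$.*

We can now prove the main theorem.

**Theorem 13.** *There is a connected bipartite simple graph $H^*$ such that $\mathrm{Evasion}_2$ is undecidable, and not even recursively enumerable, for blow-ups of $H^*$. The same holds if the initial vertex is prescribed.*

*Proof.* Given $y$, construct $H$ and $\kappa$ from $\mathcal S(y)$. Only $\kappa$ depends on $y$. The graph $H$ is connected and has a loop, so its bipartite double cover $H^*$ is connected and simple. Choose a common denominator $n$ of the capacities, and let $G=H[\kappa,n]$ and $v=(r_1,1,0)$.

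If $y$ is good, then Lemmas 9, 12 and 4 give
$$\mathrm{val}_2(G)\le\mathrm{val}_2(G,v)\le1/n.$$
If $\mathrm{val}_2(G)\le1/n$, then Lemmas 4, 11 and 9 show that $y$ is good. Hence both variants of the problem are undecidable. Their complements are recursively enumerable by Proposition 1, so they themselves are not. ∎

The error in Theorem 6 therefore cannot be avoided.

**Corollary 14.** *There is a connected bipartite simple graph $G$ on which no finite-state strategy $\sigma$ satisfies $\mathrm{hit}(\sigma)=\mathrm{val}_2(G)$.*

*Proof.* Otherwise, by Proposition 3, such a graph would satisfy $\mathrm{val}_2(G)\le\rho$ exactly if it had a $\rho$-safe finite-state strategy. By Lemma 7, this contradicts Theorem 13. ∎

On directed graphs, the result extends to all longer lags.

**Corollary 15.** *For every $k\ge2$, $\mathrm{Evasion}_k$ is undecidable, with or without a prescribed initial vertex.*

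*Proof.* Take $H$ and $\kappa$ from the proof of Theorem 13. Replace each vertex $v$ by a directed path $v^1\cdots v^{k-1}$, and add an edge from $v^{k-1}$ to $u^1$ for each neighbour $u$ of $v$. Give $v^1$ capacity $\kappa(v)$, and give all other vertices capacity 1.

A vertex $w^1$ can be reached in exactly $k$ moves only from a vertex $v^{k-1}$, and such a walk corresponds to two moves in $H$. So the safe strategies for lag $k$ in the new graph correspond to the $\kappa$-safe strategies for lag 2 in $H$. Now apply Lemma 4 as before. ∎

In a *game under delayed control* [2, 8], a controller and an environment alternately choose actions that move a token deterministically through a finite arena. The game has lag $k$ if the controller does not see the last $k$ actions of the environment. This is delay $2k$ in the convention of [8]. For $k=1$, the players in effect move simultaneously, and reachability values in such concurrent games are definable over the reals [5, 6].

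**Corollary 16.** *For every $k\ge2$, it is undecidable whether the controller in a game with lag $k$ has a mixed strategy that reaches a target with probability greater than $\rho$ against every strategy of the environment.*

*Proof.* Given $G$ and $v$, let the arena record the evader's position, starting from $v$, and count her moves up to $k$. The environment chooses her moves, and an illegal move leads to the target. The controller can wait or fire at a vertex $w$. Firing leads to the target if at least $k$ moves have been made and the current position is $w$. Otherwise it leads to a losing sink.

A shot after move $t+k$ is chosen from knowledge of $X_0\dots X_t$. While the play is undecided, the environment has only seen the controller wait. So this is the evasion game, and by Proposition 1 the required strategy exists exactly if $\mathrm{val}_k(G,v)>\rho$. The claim follows from Corollary 15. ∎

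## 7 Conclusion

Evasion games are easy for lag 1 and undecidable for lag 2. No algorithm can therefore extend the exact solutions for the line and for Ferguson's graphs to all finite undirected graphs, although the value can still be approximated. Our results do not address particular graphs such as the square lattice. We also leave open whether undecidability holds for undirected graphs with lag at least 3, or for graphs of bounded degree with lag 2.

## Appendix

It remains to prove Lemma 12. We keep the notation of Section 6.

**Lemma 12.** *If the cluster system has a plan from every vertex, then $H$ has a $\kappa$-safe strategy from $r_1$.*

*Proof.* Fix a plan from each vertex of $U$, and fix a cluster $J_0$. Put $\beta=\varepsilon^2$ and $\gamma=\kappa(r_3)/(1-\beta)$. By (2), we have $\beta<1/8$ and $4\beta\le S\le\gamma<1$. By the definition of $\kappa$,
$$\kappa(r_3)=(1-\beta)\gamma\qquad\text{and}\qquad\kappa(r_1)=\beta(1-\beta)+(1-\beta)(1-\gamma).\tag{6}$$
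Every vertex of $A$ has capacity at least $\varepsilon^2c_{\min}$.

*Moves from $A$.* Whenever the evader enters $U$ from a gate, she starts the plan of the vertex entered. At a vertex $v\in A_J$, she moves

- to $b_J$ with probability $1-S$;
- to each successor $u$ of $v$ in the cluster system with probability $\varepsilon p_g(u)$, where $g$ is her walk since the current plan started;
- to $o_I$ with probability $\alpha_I$, for each cluster $I$ that contains no successor of $v$.

Spare vertices count as having no successors. She thus enters each $A_I$ with probability exactly $\alpha_I$.

For a history $h$ ending in $A$ and a vertex $w\in A$, let $\ell_h(w)$ be the probability that the next vertex lies in $A$ and the one after it is $w$. Then $\ell_h(A_I)=S\alpha_I$, so $\ell_h(o_I)\le\kappa(o_I)$. A vertex $w\in U$ is reached in this way only by two moves of the current plan. Hence $\ell_h(w)\le\varepsilon^2c(w)=\kappa(w)$ by (P2).

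*Moves from gates.* Suppose that the evader enters $b_J$ after a history $h$ ending in $A_J$. She then moves to each $w\in A_J$ with probability $(\kappa(w)-\ell_h(w))/(1-S)$, and to $r_1$ with probability $\kappa(r_1)/(1-S)$. These numbers are nonnegative, and they sum to 1 by (3).

If she enters $b_J$ from $r_1$, she moves to $o_J$ with probability $\beta$ and otherwise returns to $r_1$.

*Remaining moves.*

- From $r_1$, she moves to $b_{J_0}$ with probability $\beta$, and otherwise to $r_2$.
- From $r_2$, she moves to $r_3$ with probability $\gamma$, and otherwise to $r_1$.
- From $r_3$, she stays with probability $2\beta$, and otherwise moves to $r_2$.

We check the two-step probabilities after a consistent history $h$, according to its last vertex. The vertex $r_2$ has capacity 1 and needs no check.

1. *The history ends in $A_J$.* Each vertex of $A_J\cup\{r_1\}$ receives exactly its capacity. Every other $w\in A$ receives $\ell_h(w)\le\kappa(w)$. Each gate $b_I$ receives $\alpha_I(1-S)=\kappa(b_I)$.

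2. *The history ends in a gate.* The next vertex lies in $A$ with probability at most $2\varepsilon^2C$, and otherwise it is $r_1$. So each $w\in A$ receives at most $2\varepsilon^2CS\le\varepsilon^2c_{\min}$. Each gate $b_I$ receives at most $2\varepsilon^2C+\beta\le\kappa(b_I)$. Both inequalities follow from (2).

3. *The history ends in $r_1$.* The vertex $o_{J_0}$ receives $\beta^2\le\kappa(o_{J_0})$. By (6), the vertices $r_1$ and $r_3$ receive exactly their capacities.

4. *The history ends in $r_2$.* The gate $b_{J_0}$ receives at most $\beta\le\kappa(b_{J_0})$. The vertex $r_3$ receives $2\beta\gamma\le(1-\beta)\gamma$.

5. *The history ends in $r_3$.* The vertex $r_1$ receives $(1-2\beta)(1-\gamma)\le\kappa(r_1)$. The vertex $r_3$ receives $4\beta^2+(1-2\beta)\gamma$, which is at most $(1-\beta)\gamma$ because $4\beta\le\gamma$.

No other vertex receives positive probability in any of these cases, so the strategy is $\kappa$-safe. ∎
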